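\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,url,tikz}
\usepackage[colorlinks=true]{hyperref}
\tikzset{vertex/.style={circle,draw,inner sep=1.2pt,font=\tiny}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfn}[1]{\emph{\color{blue}#1}}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_2}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Conn}{\mathcal C}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\Odd}{Odd}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[Natural Symmetries of Connected Graphs]{Natural Symmetries of Connected Graphs and the Parities of Matching Numbers}
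\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We construct an explicit involution on the set of connected graphs
  with a given vertex set.  It commutes with relabeling, changes the
  isomorphism type of almost every graph, and reflects the set of
  those~$k$ for which the number of matchings with $k$ edges is odd.
  This answers the request for a natural bijection on connected graphs
  that motivated recent work of F\"urnsinn, Gangl and Rubey.

  The involution belongs to an infinite group of symmetries, which we
  define by a functoriality property and determine completely.  As a
  consequence, the number of unlabeled connected graphs with $n$
  vertices and a given matching polynomial modulo~$2$ depends only on
  the degrees and multiplicities of its irreducible factors other
  than~$x$.

  Conversely, we prove that this group accounts for every coincidence
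  among the corresponding counting sequences of labeled connected
  graphs.
\end{abstract}

\maketitle

\section{Introduction}
Much of what we know about a family of combinatorial objects is
organized by its symmetries.  Partitions can be conjugated, permutations
can be inverted, and each of these maps turns familiar parameters into
others with the same distribution.  Connected graphs have been a
conspicuous exception.  The complement of a connected graph need not be
connected, and F\"urnsinn, Gangl and Rubey~\cite{FGR} report that they
know of no natural bijection from the unlabeled connected graphs with $n$
vertices to themselves.\footnote{They refer to the questions
  \url{https://mathoverflow.net/questions/313532} and
  \url{https://mathoverflow.net/questions/312823}.}  In search of one,
they discovered a pair of equidistributed parameters.  However, both of
these parameters vanish on almost all graphs.

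Our aim is to exhibit symmetries that act non-trivially on the typical
connected graph, and to determine exactly what they say about a classical
invariant, the matching polynomial.

All graphs are finite and simple.  Let $m_k(G)$ be the number of
matchings of $G$ with $k$ edges, so that $m_0(G)=1$, and let
\[
  \Odd(G)\coloneqq\{k\mid m_k(G)\text{ is odd}\}.
\]
If $r$ is the largest element of this set, the \Dfn{reduced matching
  polynomial} of $G$ is
\[
  \mu_G\coloneqq\sum_{k\in\Odd(G)}x^{r-k}\in\F_2[x].
\]
It has degree $r$ and constant term $1$.  If $G$ has $n$ vertices, the
usual matching polynomial $\sum_k(-1)^km_k(G)x^{n-2k}$ is congruent to
$x^{n-2r}\mu_G^2$ modulo~$2$.

Put $N=(2^n)!$.  The \Dfn{reflection} $G^*$ of $G$ has the same vertices
as $G$.  Two vertices are adjacent in $G^*$ if the total number of walks
in $G$ of lengths $1$, $N-1$ and $N+1$ from one to the other is odd.  The
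size of $N$ is harmless: we will see that $G^*$ can be computed by
Gaussian elimination.

\begin{theorem}\label{thm:involution}
  The map $G\mapsto G^*$ is an involution on the set of connected graphs
  with a given vertex set, and it commutes with relabeling.  With
  $r=\max\Odd(G)$, we have
  \[
    \Odd(G^*)=\{r-k\mid k\in\Odd(G)\}.
  \]
  The induced involution on unlabeled connected graphs with $n$ vertices
  fixes only a proportion $O(2^{-n/4})$ of them.
\end{theorem}

Two examples are shown in Figure~\ref{fig:examples}.  In particular, the
first and the last gap between consecutive elements of $\Odd(G)$, both
taken to be $0$ if $\Odd(G)=\{0\}$, have joint symmetric distribution on
unlabeled connected graphs with $n$ vertices.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}
    \begin{scope}
      \foreach \i in {1,...,6} \node[vertex] (a\i) at ({180-60*\i}:0.9) {\i};
      \draw (a1)--(a2)--(a3)--(a4)--(a5)--(a6);
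      \node at (0,-1.5) {$1,5,6,1$};
      \node at (0,-2) {$\{0,1,3\}$};
    \end{scope}
    \node at (1.5,0) {$\leftrightarrow$};
    \begin{scope}[xshift=3cm]
      \foreach \i in {1,...,6} \node[vertex] (b\i) at ({180-60*\i}:0.9) {\i};
      \draw (b2)--(b1)--(b4)--(b3)--(b6)--(b5) (b1)--(b6);
      \node at (0,-1.5) {$1,6,7,1$};
      \node at (0,-2) {$\{0,2,3\}$};
    \end{scope}
    \begin{scope}[xshift=6.5cm]
      \foreach \i in {1,...,7} \node[vertex] (c\i) at ({90-360*(\i-1)/7}:0.9) {\i};
      \draw (c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7)--(c1);
      \node at (0,-1.5) {$1,7,14,7$};
      \node at (0,-2) {$\{0,1,3\}$};
    \end{scope}
    \node at (8,0) {$\leftrightarrow$};
    \begin{scope}[xshift=9.5cm]
      \foreach \i in {1,...,7} \node[vertex] (d\i) at ({90-360*(\i-1)/7}:0.9) {\i};
      \draw (d1)--(d2)--(d3)--(d4)--(d5)--(d6)--(d7)--(d1);
      \draw (d1)--(d3)--(d5)--(d7)--(d2)--(d4)--(d6)--(d1);
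      \node at (0,-1.5) {$1,14,49,35$};
      \node at (0,-2) {$\{0,2,3\}$};
    \end{scope}
  \end{tikzpicture}
  \caption{The path $P_6$, the cycle $C_7$ and their reflections,
    together with the numbers $m_0,\dots,m_3$ and the sets $\Odd(G)$.}
  \label{fig:examples}
\end{figure}

The reflection is natural in a sense much stronger than commuting with
relabeling.  Call a relation $M\subseteq V(G)\times V(H)$ \Dfn{even} if
every vertex of the Cartesian product $G\mathbin\square H$ has an even
number of neighbors in~$M$.  Isomorphisms, covering maps and inclusions
of connected components are examples.  A \Dfn{natural symmetry} is a rule
$\Phi$ which, for every finite set $V$, permutes the graphs with vertex
set $V$, such that every even relation between $G$ and $H$ is also an
even relation between $\Phi(G)$ and $\Phi(H)$.  It turns out that natural
symmetries always preserve connectivity.

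Let $f\in\F_2[x]$ have constant term $1$, and write
$f=\prod_if_i^{e_i}$ with distinct irreducible $f_i$.  The
\Dfn{factorization type} of $f$ is the multiset of pairs
$(\deg f_i,e_i)$.  Let $\Conn_f$ be the species~\cite{BLL} of connected
graphs with $\mu_G=f$.  The following is our main result.

\begin{theorem}\label{thm:main}
  For $f,g\in\F_2[x]$ with constant term $1$, the following are
  equivalent.
  \begin{enumerate}
  \item The polynomials $f$ and $g$ have the same factorization type.
  \item Some natural symmetry maps the graphs with $\mu_G=f$ onto the
    graphs with $\mu_G=g$.
  \item The species $\Conn_f$ and $\Conn_g$ are isomorphic.
  \item For every $n$, there are as many connected graphs on
    $\{1,\dots,n\}$ with $\mu_G=f$ as with $\mu_G=g$.
  \end{enumerate}
  In particular, the number of unlabeled connected graphs with $n$
  vertices and $\mu_G=f$ depends only on $n$ and on the factorization
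  type of $f$.
\end{theorem}

For example, the sets $\{0,1,4\}$, $\{0,3,4\}$ and $\{0,1,2,3,4\}$
correspond to the three irreducible quartics.  Hence they occur equally
often as $\Odd(G)$, although the reflection relates only the first two.

Let us describe the earlier work.  Kilibarda~\cite{Kil} proved
bijectively that, for $n\neq2$, unlabeled connected graphs with $n$
vertices and no leaves are equinumerous with those in which no two
vertices have the same neighborhood.  Gessel and Li~\cite{GL} gave a
proof using species.  Call two vertices \Dfn{siblings} if their closed
neighborhoods coincide.  Building on the method of Gessel and Li,
F\"urnsinn, Gangl and Rubey obtained the following.

\begin{theorem}[F\"urnsinn, Gangl and Rubey 2025]\label{thm:FGR}
  On unlabeled connected graphs with $n$ vertices, the largest number of
  siblings of a vertex and the largest number of leaves adjacent to a
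  vertex have joint symmetric distribution.
\end{theorem}

Only a proportion $O(n^22^{-n})$ of these graphs have a leaf or a pair of
siblings, and Theorem~\ref{thm:FGR} fails for labeled graphs.  Our
symmetries are of a different kind.  They preserve siblings, so they do
not interchange the two parameters of Theorem~\ref{thm:FGR}.

We obtain them by substituting the adjacency matrix, over $\F_2$, into
polynomials.  Two ingredients of this construction are classical.  If the
adjacency matrix is invertible, then $G^*$ is given by its inverse.  This
is known as pivoting on the whole vertex set, see~\cite{BH}, and
Godsil~\cite{God} studied the analogous operation on trees over the
reals.  Polynomials that permute the set of all $n\times n$ matrices over
a finite field were characterized by Brawley, Carlitz and
Levine~\cite{BCL}, see also~\cite{JL}.  We are not aware of a previous
application of these ideas to the set of all connected graphs.

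A polynomial is \Dfn{odd} if it involves only odd powers of $x$.  A
\Dfn{profinite polynomial} is a compatible choice of a residue modulo
every non-zero $h\in\F_2[x]$.  It is odd if each of these residues has an
odd representative.  A profinite polynomial can be evaluated at any square
matrix over $\F_2$ and at any element of the algebraic closure $\Fbar$.

\begin{theorem}\label{thm:classification}
  The natural symmetries form a group.  In terms of adjacency matrices,
  they are precisely the maps $A\mapsto\varphi(A)$, where $\varphi$ is an
  odd profinite polynomial which is congruent to $x$ modulo $x^2$ and
  injective on $\Fbar$.  The symmetry determines $\varphi$.

  Every natural symmetry preserves the vertex sets of the connected
  components, the automorphism group, the proper $2$-colorings, the pairs
  of siblings and the kernel of the adjacency matrix.
\end{theorem}

Therefore, the last assertion of Theorem~\ref{thm:main} remains true if
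we restrict to connected graphs which are bipartite, Eulerian,
vertex-transitive, asymmetric or without siblings.

Finally, we show that the symmetries change a typical graph
substantially.  In particular, the reflection is neither a local
modification of the graph nor one of its complement.

\begin{theorem}\label{thm:typical}
  All but a proportion $o(1)$ of the unlabeled connected graphs $G$ with
  $n$ vertices have the following properties.
  \begin{enumerate}
  \item The orbit of $G$ under the natural symmetries contains
    $2^{n/2-o(n)}$ isomorphism types.  (No orbit has more than $2^{n/2}$
    elements.)
  \item Each of $G$ and $G^*$ has $(\frac12+o(1))\binom n2$ edges, and
    they have $(\frac14+o(1))\binom n2$ edges in common.
  \end{enumerate}
\end{theorem}

\medskip

{\bf Outline.}  In Section~\ref{sec:matrices} we collect the facts we
need about adjacency matrices modulo~$2$.  We study the reflection in
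Section~\ref{sec:reflection}.  In Section~\ref{sec:group} we prove
Theorem~\ref{thm:classification}, and in Section~\ref{sec:equi} we deduce
the equidistribution in Theorem~\ref{thm:main}.  In
Section~\ref{sec:count} we count the labeled graphs with a given reduced
matching polynomial.  We use this count in Section~\ref{sec:converse} to
complete the proof of Theorem~\ref{thm:main}, and in
Section~\ref{sec:typical} to prove Theorem~\ref{thm:typical} and the last
assertion of Theorem~\ref{thm:involution}.  Section~\ref{sec:further}
contains a variant for spanning forests and two open questions.

\section{Graphs as Matrices Modulo Two}\label{sec:matrices}
Unless stated otherwise, matrices and polynomials have coefficients in
$\F_2$.  We write $e_v$ for the standard basis vectors and $\one$ for
their sum.  A square matrix $A$ is \Dfn{alternating} if $v^\T Av=0$ for
all $v$, that is, if it is symmetric with zero diagonal.  Thus, the
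alternating matrices are exactly the adjacency matrices $A_G$ of graphs.
A relation $M$ between $G$ and $H$, regarded as a matrix, is even if and
only if
\begin{equation}\label{eq:even}
  A_GM=MA_H.
\end{equation}

We begin with the well known fact that the characteristic polynomial
$\chi_G\coloneqq\det(xI+A_G)$ and the matching polynomial agree
modulo~$2$.

\begin{lemma}\label{lem:charpoly}
  If $G$ has $n$ vertices and $r=\deg\mu_G$, then
  $\chi_G=x^{n-2r}\mu_G^2$.  In particular, the non-zero eigenvalues of
  $A_G$ are the roots of $\mu_G$, with doubled multiplicities, and
  $\mu_{G\sqcup H}=\mu_G\mu_H$.
\end{lemma}
\begin{proof}
  A permutation and its inverse contribute equally to the determinant, so
  only involutions survive.  Hence
  $\chi_G=\sum_km_k(G)x^{n-2k}=x^{n-2r}\mu_G(x^2)$, and
  $\mu_G(x^2)=\mu_G(x)^2$.
\end{proof}

The odd polynomials are those of the form $\varphi=xw^2$ with
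$w\in\F_2[x]$.  They are closed under composition and satisfy
$\varphi=x\varphi'$.  If $A$ is alternating, then so is
\[
  \varphi(A)=w(A)^\T A\,w(A).
\]
We may therefore define $\varphi(G)$ as the graph with adjacency matrix
$\varphi(A_G)$.  This operation commutes with relabeling.  The next lemma
explains why it can preserve connectivity.

\begin{lemma}\label{lem:invariants}
  Let $\varphi$ be an odd polynomial such that $G\mapsto\varphi(G)$
  permutes the graphs with vertex set $V$.  Then this permutation
  preserves the vertex sets of the connected components, the automorphism
  group, the proper $2$-colorings, the kernel of the adjacency matrix and
  the pairs of siblings.
\end{lemma}
\begin{proof}
  Let $A=A_G$.  Two vertices which are adjacent in $\varphi(G)$ are
  joined by a walk of odd length in $G$.  Hence each component of
  $\varphi(G)$ lies in a component of $G$, and each proper $2$-coloring
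  of $G$ is proper for $\varphi(G)$.  Moreover, a permutation matrix
  commuting with $A$ commutes with $\varphi(A)$, and
  $\ker A\subseteq\ker\varphi(A)$.

  A permutation of a finite set has finite order.  Thus
  $G=\psi(\varphi(G))$ for some iterate $\psi$ of $\varphi$, which is
  again odd.  Therefore, all of the inclusions above can be reversed.

  Finally, distinct vertices $u$ and $v$ are siblings if and only if $A$
  fixes $e_u+e_v$.  In this case $\varphi(A)$ multiplies this vector by
  $\varphi(1)$, which equals $1$ because the kernels agree.  The converse
  follows in the same way using $\psi$.
\end{proof}

\section{The Reflection of a Graph}\label{sec:reflection}
Let $G$ have $n$ vertices and adjacency matrix $A$.  Since $N=(2^n)!$ is
even, the polynomial $x+x^{N-1}+x^{N+1}$ is odd, and $G^*$ has adjacency
matrix
\[
  A^*\coloneqq A+A^{N-1}+A^{N+1}.
\]
Recall the \Dfn{Fitting decomposition} $\F_2^n=\ker A^n\oplus\im A^n$.
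It is the unique decomposition into two invariant subspaces such that $A$
is nilpotent on the first and invertible on the second.

\begin{lemma}\label{lem:fitting}
  The matrix $A^*$ acts as $A$ on $\ker A^n$ and as $A^{-1}$ on
  $\im A^n$.  The same holds if $N$ is replaced with any of its positive
  multiples.
\end{lemma}
\begin{proof}
  Since $N-1\geq n$, both $A^{N-1}$ and $A^{N+1}$ vanish on $\ker A^n$.
  The restriction of $A$ to $\im A^n$ is invertible, and its powers lie
  in an algebra with at most $2^n$ elements.  Hence its order divides
  $N$, and $A^*$ acts on $\im A^n$ as $A+A^{-1}+A$.
\end{proof}
Put differently, $A^*$ is the sum of the Drazin inverse~\cite{Dra} of $A$
and the nilpotent part of its Fitting decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:involution}, except for the last assertion]
  By Lemma~\ref{lem:fitting}, the matrices $A$ and $A^*$ have the same
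  Fitting decomposition, and therefore $A^{**}=A$.  By
  Lemma~\ref{lem:invariants}, the reflection preserves connectivity.  The
  non-zero eigenvalues of $A^*$ are the inverses of those of $A$.  Thus,
  Lemma~\ref{lem:charpoly} yields $\mu_{G^*}(x)=x^r\mu_G(1/x)$, which is
  the claim about $\Odd(G^*)$.
\end{proof}

By Lemma~\ref{lem:fitting}, the reflections of any two graphs can be
computed with the same polynomial.  In view of~\eqref{eq:even}, the
reflection is a natural symmetry.

\begin{example}\label{ex:heptagon}
  The adjacency matrix of $C_7$ is $A=Z+Z^{-1}$, where $Z$ is the cyclic
  shift.  Since $A^8=A$, we obtain
  \[
    A^*=A^6=(Z^4+Z^{-4})(Z^2+Z^{-2})=Z+Z^{-1}+Z^2+Z^{-2}.
  \]
  Hence $C_7^*$ is isomorphic to the complement $\overline{C_7}$.
\end{example}

\section{The Group of Natural Symmetries}\label{sec:group}
In this section, we prove Theorem~\ref{thm:classification}.  We first
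adapt the criterion of Brawley, Carlitz and Levine~\cite{BCL} to
adjacency matrices.  For $n\geq2$, let
\[
  S_n\coloneqq\bigcup_{1\leq d\leq n/2}\F_{2^d}\subseteq\Fbar
  \quad\text{and}\quad
  h_n\coloneqq\prod_{\alpha\in S_n}(x-\alpha)^n\in\F_2[x].
\]
By Lemma~\ref{lem:charpoly}, all eigenvalues of a graph with $n$ vertices
lie in $S_n$.  Hence $h_n$ annihilates its adjacency matrix.

\begin{proposition}\label{prop:criterion}
  Let $n\geq2$, and let $\varphi$ be an odd polynomial with
  $\varphi'(0)=1$ which permutes $\F_{2^d}$ for all $d\leq n/2$.  Then
  $G\mapsto\varphi(G)$ permutes the graphs on $\{1,\dots,n\}$, and also
  the connected ones.
\end{proposition}
\begin{proof}
  The polynomial $\varphi$ maps $S_n$ onto itself, so it permutes $S_n$.
  For $0\neq\alpha\in S_n$ we have
  $\alpha\varphi'(\alpha)=\varphi(\alpha)\neq\varphi(0)=0$.  Thus,
  $\varphi'$ has no root in $S_n$.  It follows that, for any polynomial
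  $g$, the multiplicity of $\alpha\in S_n$ as a root of $g\circ\varphi$
  equals the multiplicity of $\varphi(\alpha)$ as a root of $g$.

  Consequently, $h_n$ divides $g\circ\varphi$ if and only if it divides
  $g$.  So $g\mapsto g\circ\varphi$ is a well defined permutation of the
  finite ring $\F_2[x]/(h_n)$, and some positive iterate of $\varphi$ is
  congruent to $x$ modulo $h_n$.  This iterate fixes every graph with $n$
  vertices.  The last claim follows from Lemma~\ref{lem:invariants}.
\end{proof}

\begin{example}
  Let a wave spread from a vertex $u$ as follows.  Put
  $W_0(u)=\emptyset$, let $W_1(u)$ be the neighborhood of $u$, and let
  $W_{k+1}(u)$ be the symmetric difference of $W_{k-1}(u)$ and the set of
  vertices with an odd number of neighbors in $W_k(u)$.  Then $W_k(u)$ is
  the support of $D_k(A)e_u$, where $D_0=0$, $D_1=x$ and
  $D_{k+1}=xD_k+D_{k-1}$ are the Dickson polynomials.

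  For odd $k$, the recurrence shows that $D_k$ is odd and $D_k'(0)=1$.
  Moreover, $D_k$ permutes $\F_q$ if $k$ is coprime to
  $q^2-1$~\cite[Thm.~7.16]{LN}.  Thus, if $k$ is odd and coprime to
  $4^d-1$ for all $d\leq n/2$, declaring $W_k(u)$ to be the new
  neighborhood of $u$ is a bijection on connected graphs with $n$
  vertices.  For instance, $k=11$ works for $n\leq9$ and $k=23$ works for
  $n\leq21$.  These bijections commute, because $D_k\circ D_l=D_{kl}$.
\end{example}

To show that all natural symmetries come from polynomials, we test them
on paths.  Let $\chi_k$ be the characteristic polynomial of the path
$P_k$ with vertices $1,\dots,k$.

\begin{lemma}\label{lem:paths}
  Let $A$ be the adjacency matrix of $P_k$.
  \begin{enumerate}
  \item The minimal polynomial of $A$ is $\chi_k$.
  \item Every non-zero polynomial divides $\chi_l$ for some $l\geq1$.
  \item If $\deg\psi<k$ and $\psi(A)$ is alternating, then $\psi$ is odd.
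  \end{enumerate}
\end{lemma}
\begin{proof}
  For $1\leq i\leq k$, the last non-zero entry of $A^{i-1}e_1$ is in
  position $i$.  This proves~(1).

  We have $\chi_{l+1}=x\chi_l+\chi_{l-1}$, with $\chi_{-1}=0$ and
  $\chi_0=1$.  This recurrence can be run backwards.  Hence, modulo any
  non-zero polynomial, the sequence is purely periodic and returns to $0$
  infinitely often.  This proves~(2).

  For~(3), write $\psi=u^2+xw^2$ and suppose that $u\neq0$.  Let
  $j=\deg u$, so that $2j<k$.  The matrix $u(A)^2$ is alternating.  Since
  $u(A)$ is symmetric, the diagonal of $u(A)^2$ is the vector $u(A)\one$,
  which therefore vanishes.  For $1\leq i\leq j$ we have
  $A^i\one=A^{i-1}(e_1+e_k)$, and $A^{i-1}e_k$ vanishes in the first
  $j+1$ positions.  Restricted to these positions, the vectors
  $A\one,\dots,A^j\one,\one$ thus have their last non-zero entries in
  positions $1,\dots,j,j+1$.  They are linearly independent, which
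  contradicts $u(A)\one=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  Natural symmetries are closed under composition.  On the graphs with
  one of two given vertex sets, the inverse of a natural symmetry agrees
  with one of its positive powers.  Hence the inverse is natural, too.

  Let $\varphi$ be a profinite polynomial as in the theorem.
  Equation~\eqref{eq:even} implies $\varphi(A_G)M=M\varphi(A_H)$.  For
  $n\geq2$, an odd representative of $\varphi$ modulo $h_n$ satisfies the
  hypotheses of Proposition~\ref{prop:criterion}.  Thus, $\varphi$
  defines a natural symmetry, and Lemma~\ref{lem:invariants} provides the
  list of invariants.

  Conversely, let $\Phi$ be a natural symmetry.  Taking $H=G$
  in~\eqref{eq:even}, we see that $A_{\Phi(G)}$ commutes with every
  matrix that commutes with $A_G$.  By the double centralizer theorem for
  a single matrix~\cite[Sec.~3.11]{Jac}, it is a polynomial in $A_G$.
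  The inclusions of $G$ and $H$ into $G\sqcup H$ are even relations,
  which forces $\Phi(G\sqcup H)=\Phi(G)\sqcup\Phi(H)$.  Therefore, for
  any two graphs $G$ and $H$ there is a single polynomial $\psi$ with
  \begin{equation}\label{eq:common}
    A_{\Phi(G)}=\psi(A_G)\quad\text{and}\quad A_{\Phi(H)}=\psi(A_H).
  \end{equation}

  By Lemma~\ref{lem:paths} there is a unique polynomial $\varphi_k$ of
  degree less than $k$ with $A_{\Phi(P_k)}=\varphi_k(A_{P_k})$, and it is
  odd.  Define the residue of $\varphi$ modulo $h$ to be that of
  $\varphi_k$, for any $k$ such that $h$ divides $\chi_k$.
  Applying~\eqref{eq:common} to two paths shows that this is a well
  defined odd profinite polynomial.  Applying it to $G$ and a path $P_k$
  with $\chi_G\mid\chi_k$ shows that $A_{\Phi(G)}=\varphi(A_G)$.
  Uniqueness of $\varphi$ follows from parts~(1) and~(2) of
  Lemma~\ref{lem:paths}.

  It remains to check the two conditions on $\varphi$.  Given $d$, choose
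  $k$ such that $x(x^{2^d}+x)$ divides $\chi_k$, and let $\psi$ be an odd
  representative of $\varphi$ modulo $h_k$.  Some positive power of
  $\Phi$ fixes $P_k$.  Hence some positive iterate of $\psi$ is congruent
  to $x$ modulo $\chi_k$, and thus modulo $x^2$ and modulo $x^{2^d}+x$.
  It follows that $\psi\equiv x$ modulo $x^2$ and that $\psi$ is
  injective on $\F_{2^d}$.  Since $\chi_k$ divides $h_k$, the same holds
  for $\varphi$.  Any two elements of $\Fbar$ lie in a common finite
  field, so $\varphi$ is injective on $\Fbar$.
\end{proof}

\section{Symmetry of the Matching Polynomial}\label{sec:equi}
Let $\mathcal I$ be the set of irreducible polynomials other than $x$.
We extend each permutation of $\mathcal I$ multiplicatively to a
permutation of the polynomials with constant term $1$.

\begin{proposition}\label{prop:action}
  For every natural symmetry $\Phi$ there is a degree preserving
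  permutation $\pi$ of $\mathcal I$ such that
  $\mu_{\Phi(G)}=\pi(\mu_G)$ for all graphs $G$.  Every degree preserving
  permutation of $\mathcal I$ arises in this way.
\end{proposition}
\begin{proof}
  Let $\varphi$ be the profinite polynomial of $\Phi$.  It permutes each
  field $\F_{2^d}$, fixes $0$, and commutes with the Frobenius map
  $\alpha\mapsto\alpha^2$.  Hence it permutes the Frobenius orbits on
  $\Fbar\setminus\{0\}$ and preserves their sizes.  These orbits are the
  sets of roots of the elements of $\mathcal I$, which defines $\pi$.
  The eigenvalues of $\varphi(A)$ are the images under $\varphi$ of those
  of $A$, counted with multiplicity.  The first claim now follows from
  Lemma~\ref{lem:charpoly}.

  Conversely, let $\pi$ be given.  For $p\in\mathcal I$ of degree $d$,
  choose a root $\alpha$ of $p$ and a root $\beta$ of $\pi(p)$.  Every
  element of $\F_{2^d}=\F_2[\alpha]$ is a square, so there is a
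  polynomial $w_p$ with $w_p(\alpha)^2=\beta/\alpha$.  By the Chinese
  remainder theorem, there is a profinite polynomial $w$ which is
  congruent to $w_p$ modulo every power of $p$, for all
  $p\in\mathcal I$, and to $1$ modulo every power of $x$.

  Then $\varphi=xw^2$ is odd and congruent to $x$ modulo $x^2$.  It maps
  $\alpha^{2^i}$ to $\beta^{2^i}$ for all $i$, and hence the roots of $p$
  bijectively to those of $\pi(p)$.  So $\varphi$ is injective on $\Fbar$
  and defines a natural symmetry inducing $\pi$.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in Theorem~\ref{thm:main}]
  If $f$ and $g$ have the same factorization type, then $g=\pi(f)$ for a
  degree preserving permutation $\pi$ of $\mathcal I$.  Thus,
  Proposition~\ref{prop:action} yields~(2).  A natural symmetry preserves
  connectivity and commutes with relabeling, so~(2) implies~(3).
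  Isomorphic species have the same numbers of labeled structures and of
  unlabeled structures.  This gives~(4), and also the last assertion of
  the theorem.
\end{proof}

Naturality itself provides further pairs of numerical parameters.  The
\Dfn{$2$-rank} of a graph is the rank of its adjacency matrix over
$\F_2$.

\begin{corollary}
  For any fixed graph $H$, the $2$-ranks of $G\mathbin\square H$ and of
  $G\mathbin\square H^*$ have joint symmetric distribution on the
  unlabeled connected graphs $G$ with $n$ vertices.  In particular, this
  holds for $G\mathbin\square C_7$ and $G\mathbin\square\overline{C_7}$.
\end{corollary}
\begin{proof}
  The kernel of the adjacency matrix of $G\mathbin\square H$ is the space
  of even relations between $G$ and $H$.  It does not change when both
  factors are reflected.  Hence $G\mapsto G^*$ interchanges the two
  parameters.  The special case follows from Example~\ref{ex:heptagon}.
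\end{proof}

\section{Counting Graphs by Their Matching Polynomial}\label{sec:count}
We write $(t)_e\coloneqq(1-t)(1-t^2)\cdots(1-t^e)$.  If the distinct
irreducible factors of $f$ have degrees $d_i$ and multiplicities $e_i$,
we put
\[
  \theta(f)\coloneqq\prod_i(4^{-d_i})_{e_i}.
\]
From now on, $m\coloneqq\lfloor n/2\rfloor$.  There are $2^m$ polynomials
with constant term $1$ and degree at most $m$.

\begin{proposition}\label{prop:count}
  Let $f$ have constant term $1$ and degree $r\leq m$.  The number of
  graphs on $\{1,\dots,n\}$ with $\mu_G=f$ equals
  \[
    2^{\binom n2-m}\,\frac{(1/4)_m}{(1/4)_{m-r}\,\theta(f)}.
  \]
\end{proposition}

We reduce this to a symplectic analogue of the enumeration of matrices by
characteristic polynomial, which is due to Gerstenhaber~\cite{Ger} and
Reiner~\cite{Rei}.  The analogue is closely related to the description of
the double cosets of $\Sp_{2m}(q)$ in $\GL_{2m}(q)$ by Bannai, Kawanaka
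and Song~\cite{BKS}.  We claim no novelty for it, but include a proof.

Let $\omega$ be a non-degenerate alternating form on a vector space of
dimension $2m$ over $\F_q$.  An endomorphism $B$ is
\Dfn{$\omega$-alternating} if $\omega(v,Bv)=0$ for all $v$.  In this case
$\omega(u,Bv)=\omega(Bu,v)$, and it follows that every polynomial in $B$
is $\omega$-alternating.

\begin{lemma}\label{lem:symplectic}
  Let $q=2$ and let $F\in\F_2[x]$ have degree $m$.  The number of
  $\omega$-alternating endomorphisms with characteristic polynomial $F^2$
  equals $2^{2m^2-2m}(1/4)_m/\theta(F)$.
\end{lemma}
\begin{proof}
  For any $q$ and any monic $F\in\F_q[x]$ of degree $m$, let $u_q(F)$ be
  the number of these endomorphisms divided by
  \[
    \lvert\Sp_{2m}(q)\rvert=q^{2m^2+m}(t)_m,\quad\text{where }t=q^{-2}.
  \]
  All non-degenerate alternating forms in a given dimension are
  equivalent.  Thus, $u_q(F)$ counts isomorphism classes of pairs
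  $(\omega,B)$, each weighted by the inverse of its number of
  automorphisms.  Since $B$ is self-adjoint, its primary components are
  pairwise orthogonal, and hence non-degenerate.  Therefore,
  $u_q(F_1F_2)=u_q(F_1)u_q(F_2)$ for coprime $F_1$ and $F_2$.

  We first compute $u_q(x^e)$.  The map $B\mapsto\omega(\cdot,B\,\cdot)$
  is a bijection onto the $q^{2m^2-m}$ alternating forms.  Of these,
  $\lvert\GL_{2m}(q)\rvert/\lvert\Sp_{2m}(q)\rvert$ are non-degenerate,
  which is a proportion $\prod_{j=0}^{m-1}(1-t^j/q)$.  Splitting $B$ into
  its nilpotent and its invertible part, we obtain
  \[
    \sum_{m\geq0}\frac{(tz)^m}{(t)_m}
    =\Big(\sum_{e\geq0}u_q(x^e)z^e\Big)
    \sum_{m\geq0}\frac{(tz)^m}{(t)_m}\prod_{j=0}^{m-1}(1-t^j/q).
  \]
  The $q$-binomial theorem states that
  \begin{equation}\label{eq:qbinomial}
    \sum_{m\geq0}\frac{y^m}{(t)_m}\prod_{j=0}^{m-1}(1-at^j)
    =\prod_{j\geq0}\frac{1-ayt^j}{1-yt^j}.
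  \end{equation}
  It yields $\sum_eu_q(x^e)z^e=\prod_{j\geq0}(1-q^{-3}zt^j)^{-1}$, and
  then $u_q(x^e)=q^{-3e}/(t)_e$.

  Now let $p\in\F_2[x]$ be irreducible of degree $d$, let $q=2^d$, and
  fix a root $\alpha\in\F_q$ of $p$.  We claim that $u_2(p^e)=u_q(x^e)$.
  If $B$ has characteristic polynomial $p^{2e}$, consider its
  Jordan--Chevalley decomposition $B=B_s+B_0$.  Here $p(B_s)=0$, the
  endomorphism $B_0$ is nilpotent, and both are polynomials in $B$.
  Letting $\alpha$ act as $B_s$, we obtain a vector space of dimension
  $2e$ over $\F_q$, on which $B_0$ is linear.  Since $B_s$ is
  self-adjoint, the conditions $\Tr(c\,\omega'(u,v))=\omega(u,cv)$ for
  $c\in\F_q$ define a non-degenerate $\F_q$-bilinear form $\omega'$.
  Both $c$ and $cB_0$ act as polynomials in $B$, so
  $\omega'(v,v)=\omega'(v,B_0v)=0$.  The construction
  $(\omega',B_0)\mapsto(\Tr\circ\,\omega',\alpha+B_0)$ is inverse to this
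  one, and both respect isomorphisms.  This proves the claim.

  Altogether, $u_2(F)=2^{-3m}/\theta(F)$.  It remains to multiply by
  $\lvert\Sp_{2m}(2)\rvert$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
  Let $K$ be the adjacency matrix of the complete graph, and suppose
  first that $n=2m$.  In characteristic $2$, the Pfaffian is the sum over
  perfect matchings without signs.  Every matching extends to an odd
  number of perfect matchings of the complete graph, so
  \[
    \Pf(xK+A_G)=\sum_km_k(G)x^{m-k}=x^{m-\deg\mu_G}\mu_G.
  \]
  In particular, $\omega(u,v)=u^\T Kv$ is non-degenerate.  As $G$ runs
  through all graphs, $K^{-1}A_G$ runs through the $\omega$-alternating
  endomorphisms, and its characteristic polynomial is $\Pf(xK+A_G)^2$.
  The claim follows from Lemma~\ref{lem:symplectic} with $F=x^{m-r}f$.

  If $n=2m+1$, border $xK+A_G$ with a row and a column of ones, with a
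  zero in the corner.  Expanding along the new row, the Pfaffian of this
  matrix is
  \[
    \sum_v\sum_km_k(G-v)x^{m-k}=\sum_k(n-2k)m_k(G)x^{m-k}
    =x^{m-\deg\mu_G}\mu_G.
  \]
  Adding the new row and column to those of a vertex $v$ does not change
  the Pfaffian.  Its effect on $G$ is to \Dfn{switch} at $v$, that is, to
  interchange the edges and non-edges containing $v$.  Each class of
  graphs related by switching has $2^{n-1}$ elements, and vertex $n$ is
  isolated in exactly one of them.  Hence the number for $n$ is $2^{n-1}$
  times the number for $n-1$.
\end{proof}

\section{Every Coincidence Comes from a Symmetry}\label{sec:converse}
In this section, we complete the proof of Theorem~\ref{thm:main}.
Connectivity is essential here.  Indeed, the factorization types
\[
  \{(3,2),(4,2),(7,1),(14,1)\}\quad\text{and}\quad
  \{(3,1),(6,1),(4,1),(8,1),(7,2)\}
\]
give the same degree and the same value of $\theta$, so
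Proposition~\ref{prop:count} does not distinguish them.

By that proposition, the exponential generating series of all graphs with
$\mu_G=f$ is $a_{\deg f}(z)/\theta(f)$, where
\[
  a_r(z)\coloneqq\sum_{n\geq0}2^{\binom n2-\lfloor n/2\rfloor}
  \prod_{j=0}^{r-1}\big(1-4^{j-\lfloor n/2\rfloor}\big)\frac{z^n}{n!}
  \in\Q[[z]].
\]
Note that the product vanishes if $r>\lfloor n/2\rfloor$, as it should.
The proof of the next lemma uses a standard estimate for products of
rapidly divergent series, cf.~Bender~\cite{Ben}.

\begin{lemma}\label{lem:independent}
  The series $a_0,a_1,a_2,\dots$ are algebraically independent over $\Q$.
\end{lemma}
\begin{proof}
  Write $\langle F\rangle_n$ for the coefficient of $z^n/n!$ in a series
  $F$, and define $s_i$ by
  $\langle s_i\rangle_n=2^{\binom n2-(2i+1)\lfloor n/2\rfloor}$.  Then
  $a_r$ is a linear combination of $s_0,\dots,s_r$ in which $s_r$ occurs.
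  Thus, it suffices to treat the $s_i$.

  Suppose that $R(s_0,\dots,s_r)=0$, where $R$ is a non-zero polynomial
  of minimal total degree.  By minimality, the numbers
  \[
    b_{i,k}\coloneqq\big\langle(\partial_iR)(s_0,\dots,s_r)\big\rangle_k
  \]
  do not all vanish.  Among the pairs with $b_{i,k}\neq0$, choose
  $(i_0,k_0)$ such that $i_0+k_0$ is minimal and, subject to this, $k_0$
  is maximal.  Let $L=2(i_0+k_0+1)$ and $n>2L$.

  For a monomial, $\langle s_{i_1}\cdots s_{i_j}\rangle_n$ is the sum of
  $\prod_l\langle s_{i_l}\rangle_{\lvert U_l\rvert}$ over the ordered
  partitions $(U_1,\dots,U_j)$ of $\{1,\dots,n\}$ into possibly empty
  blocks.  Suppose that the largest block has size $n-k$.  Then each
  element is separated from at least $k$ others, so the term is at most
  $2^{\binom n2-kn/2}$.  There are at most $j(jn)^k$ such partitions.
  Hence the terms with $k>L$ contribute $O(2^{\binom n2-Ln/2})$.  For
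  $k\leq L$ the largest block is unique.  Summing over the monomials of
  $R$, we obtain
  \[
    0=\sum_{i=0}^r\sum_{k=0}^Lb_{i,k}\binom nk\langle s_i\rangle_{n-k}
    +O\big(2^{\binom n2-(i_0+k_0+1)n}\big).
  \]
  As $n\to\infty$, the number $\binom nk\langle s_i\rangle_{n-k}$ lies
  between two positive constant multiples of
  $n^k2^{\binom n2-(i+k+1/2)n}$.  So the term indexed by $(i_0,k_0)$
  dominates all the others, as well as the error term.  This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$ in Theorem~\ref{thm:main}]
  We show that the exponential generating series $\Conn_f(z)$ determines
  the factorization type of $f$.  Its linear term is non-zero if and only
  if $f=1$, so we may assume that $f\neq1$.

  The polynomial $\mu_G$ is multiplicative over components.  Using
  symbols $[h]$ with $[h][h']=[hh']$, for polynomials with constant term
  $1$, the exponential formula reads
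  \[
    \sum_h\Conn_h(z)[h]
    =\log a_0+\log\Big(1+\sum_{h\neq1}\frac{a_{\deg h}}{a_0}\,
    \frac{[h]}{\theta(h)}\Big).
  \]
  For a non-empty integer partition $\lambda=(\lambda_1,\dots,\lambda_j)$,
  let
  \[
    c_\lambda(f)\coloneqq
    \sum_{\substack{f=g_1\cdots g_j\\ \deg g_l=\lambda_l}}
    \frac1{\theta(g_1)\cdots\theta(g_j)}.
  \]
  Extracting the coefficient of $[f]$ gives
  \[
    \Conn_f(z)=\sum_\lambda\kappa_\lambda\,c_\lambda(f)
    \prod_{l=1}^j\frac{a_{\lambda_l}}{a_0},
  \]
  where $\kappa_\lambda\neq0$ is $(-1)^{j-1}/j$ times the number of
  rearrangements of $\lambda$.  By Lemma~\ref{lem:independent}, the
  products on the right-hand side are linearly independent.  Therefore,
  $\Conn_f(z)$ determines all numbers $c_\lambda(f)$.  These are the
  coefficients of the symmetric function
  \[
    \Sigma_f\coloneqq\sum_{f=g_1g_2\cdots}\ \prod_{l\geq1}
    \frac{y_l^{\deg g_l}}{\theta(g_l)},
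  \]
  where the sum is over all sequences with product $f$ in which almost
  all terms equal $1$.

  Distinct irreducible factors of $f$ are distributed among the $g_l$
  independently.  Hence $\Sigma_f=\prod\Sigma_{d,e}$, with one factor for
  each pair $(d,e)$ in the factorization type of $f$.  Here, with
  $t=4^{-d}$ and by~\eqref{eq:qbinomial},
  \[
    \sum_{e\geq0}\Sigma_{d,e}z^e
    =\prod_{l\geq1}\sum_{i\geq0}\frac{(zy_l^d)^i}{(t)_i}
    =\exp\sum_{k\geq1}\frac{p_{kd}\,z^k}{k(1-t^k)},
  \]
  where $p_k=\sum_ly_l^k$ are the power sums.  Thus, for $e\geq1$, the
  function $\Sigma_{d,e}$ is a non-zero constant multiple of $p_{ed}$
  plus a polynomial in $p_d,\dots,p_{(e-1)d}$.  In particular, it is
  irreducible in the polynomial ring $\Q[p_1,p_2,\dots]$.  The variables
  of smallest and of largest index occurring in it are $p_d$ and
  $p_{ed}$, so different pairs $(d,e)$ give non-proportional polynomials.
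  By unique factorization, $\Sigma_f$ determines the factorization type
  of $f$.
\end{proof}

\section{The Action on a Typical Graph}\label{sec:typical}
There are at most $2^d$ irreducible polynomials of degree $d$, so
$\theta(f)\geq\prod_{d,j\geq1}(1-4^{-dj})^{2^d}>0$.  By
Proposition~\ref{prop:count}, a uniformly random graph $G$ on
$\{1,\dots,n\}$ therefore satisfies
\begin{equation}\label{eq:flat}
  \Pr(\mu_G=f)=O(2^{-m}),
\end{equation}
uniformly in $f$.  The following standard lemma allows us to pass to
unlabeled connected graphs.

\begin{lemma}\label{lem:transfer}
  The proportion of unlabeled connected graphs with $n$ vertices having a
  given isomorphism invariant property differs by $O(n^22^{-n})$ from the
  proportion of all graphs on $\{1,\dots,n\}$ having this property.
\end{lemma}
\begin{proof}
  Let $\gamma=2^{\binom n2}/n!$.  The number of unlabeled graphs is
  $\gamma(1+O(n^22^{-n}))$, see~\cite[Ch.~9]{HP}.  A random labeled graph
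  has any given isomorphism type with probability at most $1/\gamma$.
  Hence its type is within total variation distance $O(n^22^{-n})$ of the
  uniform distribution.  Finally, it is disconnected with probability
  $O(n2^{-n})$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:involution}]
  If $G^*$ is isomorphic to $G$, then $\mu_G$ is palindromic.  There are
  $O(2^{m/2})$ palindromic polynomials of degree at most $m$.  Now
  apply~\eqref{eq:flat} and Lemma~\ref{lem:transfer}.
\end{proof}

Next, we show that a random graph and its reflection are locally
independent.

\begin{proposition}\label{prop:local}
  Fix $k$, and let $G$ be a uniformly random graph on $\{1,\dots,n\}$.
  As $n\to\infty$, the subgraphs of $G$ and $G^*$ induced on
  $\{1,\dots,k\}$ converge in distribution to two independent uniformly
  random graphs.
\end{proposition}
\begin{proof}
  Let $n>k$ and $A=A_G$.  Call $(v_1,\dots,v_k)$ a \Dfn{frame} if
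  $v_i^\T v_j=\delta_{ij}$ and $v_1+\dots+v_k\neq\one$.  Since
  $v^\T v=\one^\T v$, the last condition says that $\one$ is not in the
  span of the $v_i$.  Equivalently, the dot product is not alternating on
  their orthogonal complement.  A non-degenerate symmetric form over
  $\F_2$ which is not alternating has an orthonormal basis~\cite{Alb}.
  Hence every frame consists of the first $k$ columns of a matrix $Q$
  with $Q^\T Q=I$.

  The map $A\mapsto Q^\T AQ$ permutes the alternating matrices and
  commutes with reflection.  So the two induced subgraphs have the same
  joint distribution as $(v_i^\T Av_j,\,v_i^\T A^*v_j)_{i<j}$, for a
  uniformly random frame independent of $G$.  By Fourier inversion, it
  suffices to show that the expectation of
  \[
    X\coloneqq(-1)^{\sum_{i<j}v_i^\T(a_{ij}A+b_{ij}A^*)v_j}
  \]
  tends to zero whenever the coefficients $a_{ij},b_{ij}\in\F_2$ do not
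  all vanish.

  For independent uniformly random vectors $v_i$, fixed matrices $M_{ij}$
  and an affine function $\ell$, we have
  \begin{equation}\label{eq:bias}
    \Big\lvert\mathbb E\,(-1)^{\sum_{i<j}v_i^\T M_{ij}v_j
      +\ell(v_1,\dots,v_k)}\Big\rvert\leq2^{-\max\rank M_{ij}}.
  \end{equation}
  Indeed, the average over $v_j$ vanishes unless $M_{ij}^\T v_i$ takes a
  value determined by the remaining vectors.  The indicator of the
  conditions $v_i^\T v_j=\delta_{ij}$ is the average of
  $(-1)^{\sum_{i\leq j}c_{ij}(v_i^\T v_j+\delta_{ij})}$ over all
  $c_{ij}\in\F_2$, and the terms with $i=j$ are affine.  In particular,
  the probability that independent random vectors form a frame tends to
  $2^{-k(k+1)/2}$, because the event $v_1+\dots+v_k=\one$ has probability
  $2^{-n}$.  Multiplying $X$ by the indicator and using~\eqref{eq:bias},
  we find that, for fixed $G$, its average over frames is $O(2^{-\rho})$.
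  Here $\rho$ is the smallest rank of a matrix $aA+bA^*+cI$ with
  $(a,b)\neq(0,0)$.

  On the generalized eigenspace of $A$ for $\alpha\neq0$, this matrix has
  the single eigenvalue $a\alpha+b/\alpha+c$, which is non-zero if
  $\alpha\notin\F_4$.  Thus, $\rho$ is at least the number of roots of
  $\mu_G$ outside $\F_4$, counted with multiplicity.  Only
  $O(m^22^{m/2})$ polynomials with constant term $1$ and degree at most
  $m$ have fewer than $m/2$ such roots.  By~\eqref{eq:flat}, we have
  $\rho\geq m/2$ with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
  By Lemma~\ref{lem:transfer}, we may consider a uniformly random labeled
  graph.  Part~(2) follows from Proposition~\ref{prop:local} with $k=4$
  and Chebyshev's inequality.

  For~(1), note that all exponents in $\chi_G$ have the same parity.
  Hence the remainder of an odd polynomial modulo $\chi_G$ is odd.  There
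  are $2^m$ odd polynomials of degree less than $n$, which bounds the
  size of every orbit.

  By Theorem~\ref{thm:main}, every polynomial with the factorization type
  of $\mu_G$ occurs in the orbit of $G$.  Let $T$ be the number of
  factorization types of degree at most $m$.  Such a type contains at
  most $m^{2/3}$ distinct pairs $(d,e)$ with $de\leq m^{1/3}$, and at
  most $m^{2/3}$ other pairs.  Recording each distinct pair together with
  its multiplicity, we obtain $T\leq(m^3+1)^{2m^{2/3}}=2^{o(n)}$.  At
  most $2^m/m$ polynomials have a type which is shared by fewer than
  $2^m/(mT)$ polynomials.  By~\eqref{eq:flat}, with probability
  $1-O(1/m)$ the orbit of $G$ therefore contains at least $2^m/(mT)$
  isomorphism types.
\end{proof}

\section{Towards Further Symmetries}\label{sec:further}
Our definition of naturality refers to the adjacency matrix
through~\eqref{eq:even}, and Theorem~\ref{thm:classification} does not
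rule out other bijections that deserve to be called natural.  The
Laplacian matrix provides one.  A \Dfn{rooted spanning forest} is a
spanning forest with a distinguished vertex in each of its trees.

\begin{proposition}
  There is an involution $G\mapsto G^\dagger$ on the connected graphs
  with a given vertex set which commutes with relabeling and reflects the
  set of those $k$ for which the number of rooted spanning forests with
  $k$ edges is odd.
\end{proposition}
\begin{proof}
  Modulo~$2$, the Laplacian is a bijection between graphs and symmetric
  matrices $L$ with $L\one=0$.  This set is preserved by
  $L\mapsto L+L^{N-1}+L^{N+1}$.  As in Section~\ref{sec:reflection}, the
  map is an involution which inverts the non-zero eigenvalues.  It
  preserves any block diagonal form, and hence connectivity.  Finally,
  the coefficient of $x^{n-k}$ in $\det(xI+L)$ is the number of rooted
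  spanning forests with $k$ edges~\cite{KC}.
\end{proof}

The two involutions agree on Eulerian graphs, but not in general.  The
second one preserves the rank of $L$, and hence the parity of the number
of spanning trees, whereas $P_6^*$ has four spanning trees.  It would be
interesting to understand the orbits of the group generated by
$G\mapsto G^\dagger$ and the natural symmetries.

Finally, our proof of the converse in Theorem~\ref{thm:main} uses labeled
graphs.  We do not know whether the numbers of \emph{unlabeled} connected
graphs with $\mu_G=f$, for all $n$, already determine the factorization
type of $f$.

\end{document}
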